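\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof that large-type Artin groups are systolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Osajda that Artin groups of almost large type are systolic. We describe their complex as a union of copies of the graph on $\Z$ in which integers at distance at most $n$ are adjacent, and read off the vertex links from this description. The only results quoted are two textbook facts about Coxeter groups.
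\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and the Main Theorem}
Throughout, $\Gamma$ is a finite simple graph on a vertex set $S$, and its edges carry integer labels $\ge 2$. The \emph{Artin group} $A=A_\Gamma$ is generated by $S$, subject to one relation
\[
\underbrace{aba\cdots}_{n}=\underbrace{bab\cdots}_{n}
\]
for each edge $\{a,b\}$, where $n$ is the label. It has \emph{large type} if no label equals $2$. It has \emph{almost large type} if the label $2$ never occurs on a $3$-cycle of $\Gamma$ and occurs at most twice on each $4$-cycle.

Systolicity is a combinatorial form of non-positive curvature, due to Chepoi \cite{Che}, Haglund \cite{Hag} and Januszkiewicz--\'Swi\c{a}tkowski \cite{JS}. Our aim is a simple proof of the following result of Huang and Osajda \cite{HO} (see Theorem~\ref{thm:main}).

\begin{maintheorem}
If $A_\Gamma$ has almost large type, then it acts properly and cocompactly by automorphisms on a systolic complex.
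\end{maintheorem}

Other systolic complexes are available when $\Gamma$ admits a suitable orientation, by work of Brady--McCammond \cite{BM} and Soergel \cite{Soe}. These constructions miss, for example, the complete graphs on four or more vertices. As far as we know, the proof in \cite{HO} is the only earlier one that covers all groups of large type.

\subsection{Comments on the proof}
Huang and Osajda triangulate the cells of the Cayley complex, determine how two or three cells can meet, and insert zigzags of edges between overlapping cells. Most of their paper is a computation of the resulting links, adjacency by adjacency, once for the old vertices and once for the new ones. They also use Deligne's embedding theorem for Artin monoids \cite{Del}, van der Lek's theorem on standard subgroups \cite{vdL}, and the convexity theorem of Charney and Paris \cite{CP}.

We obtain the same complex from one formula, and need neither these computations nor these theorems. Let $\{a,b\}$ be an edge with label $n$, and let $R_n$ be the graph on $\Z$ with $i$ adjacent to $j$ when $0<|i-j|\le n$. To each line $\cdots abab\cdots$ of the Cayley graph we attach a copy of $R_n$, called a \emph{band}, placing the vertices of the line at the multiples of $n-1$. Bands are glued in pairs along residue classes modulo $n$. Old and new vertices then look alike: for a fixed edge of $\Gamma$, every link consists of two copies of $\{\pm1,\dots,\pm n\}\subset R_n$ glued at $\pm n$.

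The spacing $n-1$ is what makes the construction work. Spacing $1$ gives the Cayley graph for the Garside generators of $\gen{a,b}$, which goes back to Bestvina \cite{Bes} and has systolic flag completion \cite{Soe}. But there $a$ and $b^{-1}$ are adjacent, and triangles of $\Gamma$ produce short cycles in links. With spacing $n-1$ these two vertices sit at $\pm(n-1)$, so they are non-adjacent exactly when $n\ge3$.

The overall plan, with one piece for each edge of $\Gamma$ and the estimates of Lemma~\ref{lem:distance} controlling the gluing, is that of \cite{HO}. So are the parity argument for $5$-cycles and the terms \emph{real}, \emph{interior}, \emph{special} and \emph{central line}. The closest precursor of our description is the remark in \cite[Subsection~3.3]{HO} that the dihedral complex is homeomorphic to the product of one of Bestvina's complexes with $\mathbb R$. Haettel \cite{Hae} uses a similar product, with an adjustable translation length on $\mathbb R$, to build CAT(0) spaces when all labels are at least $5$.

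\subsection{Consequences of the Main Theorem}
Systolic groups are biautomatic \cite{JS}, and further consequences are listed in \cite[Subsection~1.3]{HO}. The systolic structure was later used by Holt and Rees to compute biautomatic structures \cite{HR}, and by Blufstein, Chepoi, Gui and Osajda to prove that these Artin groups are exact \cite{BCGO}.

\section{Systolic complexes and words in Artin groups}
\label{s:prelim}

Graphs are simple and cycles are embedded. A subgraph is \emph{full} if it contains all edges between its vertices. The \emph{link} $\lk(v,Y)$ of a vertex of a graph $Y$ is the full subgraph on the neighbors of $v$. A \emph{diagonal} of a cycle is an edge joining two non-consecutive vertices of it, and a graph is \emph{$6$-large} if each of its cycles of length $4$ or $5$ has a diagonal. The \emph{flag completion} of $Y$ is the simplicial complex whose simplices are the finite cliques of $Y$.

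\begin{definition}
The flag completion of a graph $Y$ is \emph{systolic} if it is connected and simply connected and $\lk(v,Y)$ is $6$-large for every vertex $v$.
\end{definition}

Let $h\colon A\to\Z$ be the homomorphism sending each $s\in S$ to $1$. Let $W$ be the Coxeter group obtained from $A$ by imposing $s^2=1$ for $s\in S$. We use two standard facts \cite[Sections~5.3 and~5.5]{Hum}: no element of $S$ lies in the subgroup of $W$ generated by the others; and if $\{a,b\}$ is an edge with label $n$, then $ab$ has order $n$ in $W$.

\begin{lemma}\
\label{lem:words}
\begin{enumerate}
\item Let $\{a,b\}$ be an edge with label $n$, and let $u,w$ be positive words in $a,b$ that are equal in $A$. If $w$ is alternating and has length $<n$, then $u$ and $w$ are identical.
\item Let $w$ be a word $s$ or $st$, with $s,t\in S$ distinct. Then each letter of $w$ occurs, possibly inverted, in every word equal to $w$ in $A$.
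\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying $h$ shows that $u$ and $w$ have equal length. The Cayley graph of the dihedral subgroup $\gen{a,b}$ of $W$ is a $2n$-cycle, on which $w$ traces an arc of length $<n$. No other edge path of that length has the same ends.

(2) Otherwise we could solve for the missing letter in terms of the other generators, which is impossible already in $W$.
\end{proof}

In particular, the elements $s^{\pm1}$, $s\in S$, are distinct and non-trivial, so the Cayley graph of $(A,S)$ is simple.

\section{The graph associated with an edge}
\label{s:edge}

In this section and the next we fix an edge $e=\{a,b\}$ of $\Gamma$ with label $n\ge2$. Let $\Delta\in A$ be the element represented by the two sides of its relation. We work in the whole group $A$, so we never need a presentation of the subgroup $\gen{a,b}$.

\subsection{Alternating lines}
An \emph{alternating line} is a set $L=\{g_i: i\in\Z\}\subset A$ whose steps $g_i^{-1}g_{i+1}$ are alternately $a$ and $b$. We index it so that $h(g_i)=i$. Any $n$ consecutive steps spell a side of the relation, so
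\begin{equation}
\label{eq:period}
g_{i+n}=g_i\Delta .
\end{equation}
Thus $L$ is a union of cosets $g\gen\Delta$. Each $g\in A$ lies on exactly two alternating lines. One passes through $gb^{-1},g,ga$, and the other through $ga^{-1},g,gb$.

\begin{lemma}
\label{lem:lines}
Let $L,L'$ be the two alternating lines through $g$. No alternating line meets both $L\setminus g\gen\Delta$ and $L'\setminus g\gen\Delta$. In particular, $L\cap L'=g\gen\Delta$.
\end{lemma}

\begin{proof}
We may take $g=1$. Suppose that an alternating line $L''$ contains $x\in L\setminus\gen\Delta$ and $y\in L'\setminus\gen\Delta$. By \eqref{eq:period}, neither $h(x)$ nor $h(y)$ is divisible by $n$. After multiplying $x$ and $y$ on the right by powers of $\Delta$, and possibly exchanging their roles, we have $0<h(x)\le h(y)<n$. Following $L$ from $1$ to $x$ and then $L''$ from $x$ to $y$, we read a positive word for $y$. By Lemma~\ref{lem:words}(1), it is the word read along $L'$ from $1$ to $y$. But these words have different first letters. For the last assertion take $L''=L$.
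\end{proof}

\subsection{Heights and bands}
Let $V_e$ be the quotient of the set $A\times\Z$ by the identifications
\[
(g\Delta,k)=(g,k+n-1),
\]
and write $[g,k]$ for the class of $(g,k)$. Each class has a unique representative with $0\le k\le n-2$. We identify $g\in A$ with $[g,0]$ and call these elements \emph{real}. The other elements of $V_e$ are \emph{interior}. Since $h(\Delta)=n$, the \emph{height}
\[
\eta[g,k]=(n-1)h(g)+nk
\]
is well defined. The \emph{central line} of $g$ is $\{[g,k]:k\in\Z\}$, and depends only on $g\gen\Delta$. The \emph{band} of an alternating line $L$ is
\[
B(L)=\{[g,k]: g\in L,\ k\in\Z\}.
\]
By \eqref{eq:period}, we have $[g,k]\in B(L)$ if and only if $g\in L$.

\begin{definition}[Constructing $Y_e$]
The graph $Y_e$ has vertex set $V_e$. Two distinct vertices are adjacent if they lie in a common band and their heights differ by at most $n$.
\end{definition}

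The rule $x[g,k]=[xg,k]$ defines an action of $A$ on $Y_e$, since $x$ permutes the bands and shifts all heights by $(n-1)h(x)$.

\begin{lemma}
\label{lem:band}
The height maps the full subgraph on a band isomorphically onto $R_n$. The central lines in the band are mapped onto the residue classes modulo $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:period}, every element of the band has the form $[g_i,k]$ with $0\le i<n$ and $k\in\Z$. Its height is $n(i+k)-i$, and every integer has exactly one such expression.
\end{proof}

Real vertices $g,g'$ are adjacent in $Y_e$ exactly when they lie on a common alternating line and $0<(n-1)|h(g)-h(g')|\le n$, that is, when
\begin{equation}
\label{eq:real}
g^{-1}g'\in\{a^{\pm1},b^{\pm1}\},\qquad\text{or}\qquad n=2\ \text{ and }\ g^{-1}g'=(ab)^{\pm1}.
\end{equation}

\subsection{Relation to the complex of Huang and Osajda}
This comparison plays no part in the proof. For $0<d<n$, the heights of $[g_{i+d},j]$ and $[g_i,k]$ differ by $n(j+d-k)-d$. So these vertices are adjacent exactly when $k\in\{j+d-1,j+d\}$. For $1\le k\le n-2$, view $[g,k]$ as the $k$-th interior vertex of the cell running from $g$ to $g\Delta$. Then the central lines and the case $j=0$ give the triangulation of the cells in \cite[Subsection~3.2]{HO}, and the case $j\ge1$ gives the zigzags.

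\section{Links of vertices in $Y_e$}
\label{s:links}

\subsection{The model link}
Let $I=\lk(0,R_n)$, the full subgraph of $R_n$ on $\{\pm1,\dots,\pm n\}$. Let $H_n$ be obtained from two copies of $I$ by identifying the two vertices $n$, and also the two vertices $-n$ (see Figure~\ref{fig:link}). Each vertex of $H_n$ has an integer \emph{value}. The graph $H_2$ is a hexagon, and in general $H_n$ is a thick hexagon in the sense of \cite{HO}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={inner sep=2pt}]
\node (m) at (-4,0) {$-3$};
\node (p) at (4,0) {$3$};
\node (uA) at (-2.2,1.7) {$b^{-1}=-2$};
\node (uB) at (-1.1,0.5) {$-1$};
\node (uC) at (1.1,0.5) {$1$};
\node (uD) at (2.2,1.7) {$a=2$};
\node (dA) at (-2.2,-1.7) {$a^{-1}=-2$};
\node (dB) at (-1.1,-0.5) {$-1$};
\node (dC) at (1.1,-0.5) {$1$};
\node (dD) at (2.2,-1.7) {$b=2$};
\draw (m)--(uA)--(uB)--(m) (p)--(uD)--(uC)--(p) (uA)--(uC)--(uB)--(uD);
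\draw (m)--(dA)--(dB)--(m) (p)--(dD)--(dC)--(p) (dA)--(dC)--(dB)--(dD);
\end{tikzpicture}
\caption{The graph $H_3$, seen as the link of the identity.}
\label{fig:link}
\end{figure}

The next proof is the usual argument that unit interval graphs are chordal.

\begin{lemma}
\label{lem:model}
The graph $H_n$ is $6$-large.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of length $4$ or $5$ without diagonals, and let $x$ be a vertex of $C$ of least value $i$. Clearly $i\ne n$. If $i\neq -n$, then $x$ lies in only one copy of $I$. Its two neighbors on $C$ lie in that copy and have values in $(i,i+n]$, so they are joined by a diagonal. Hence $-n\in C$, and symmetrically $n\in C$. But $-n$ and $n$ are not adjacent, and they have no common neighbor because no vertex has value $0$. This is impossible on a cycle of length at most $5$.
\end{proof}

\subsection{Link of a vertex}

\begin{prop}
\label{prop:link}
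For every vertex $v$ of $Y_e$, the graph $\lk(v,Y_e)$ is isomorphic to $H_n$. The two copies of $I$ come from the two bands through $v$, and the value of a vertex $w$ is $\eta(w)-\eta(v)$.
\end{prop}

\begin{proof}
The vertex $v=[g,k]$ lies in exactly two bands $B,B'$, those of the alternating lines through $g$. By Lemma~\ref{lem:band}, its neighbors in each of them span a copy of $I$. By Lemma~\ref{lem:lines}, $B\cap B'$ is the central line of $g$, so the two copies share exactly the vertices of value $\pm n$. By the same lemma, no band meets both $B\setminus B'$ and $B'\setminus B$, so the link has no other edges.
\end{proof}

Put $\Lambda_e=\lk(1,Y_e)$, where $1$ is the identity of $A$.

\begin{lemma}\
\label{lem:distance}
\begin{enumerate}
\item If two of the vertices $a^{\pm1},b^{\pm1}$ are adjacent in $\Lambda_e$, then $n=2$ and their exponents are opposite.
\item For $s\in e$, every path from $s$ to $s^{-1}$ in $\Lambda_e$ has length at least $3$.
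\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of values $n-1$ and $-(n-1)$ are $a$ and $b^{-1}$ in one copy of $I$, and $b$ and $a^{-1}$ in the other. Only these two pairs can be adjacent, and this requires $2(n-1)\le n$. This proves (1). A path from $s$ to $s^{-1}$ changes copies, so it visits $n$ or $-n$. Since $2n-1>n$, the vertex $n$ is not adjacent to $s^{-1}$, and $-n$ is not adjacent to $s$. This proves (2).
\end{proof}

\section{The complex for an Artin group of almost large type}
\label{s:general}

\begin{definition}[Constructing $X_\Gamma$]
Regard the sets $V_e$, for the edges $e$ of $\Gamma$, as sharing $A$ and being otherwise disjoint. Let $Y$ be the simple graph that is the union of the Cayley graph of $(A,S)$ and all the graphs $Y_e$. Let $X_\Gamma$ be the flag completion of $Y$.
\end{definition}

The group $A$ acts on $Y$, freely on vertices and with finitely many orbits of vertices. By Proposition~\ref{prop:link}, $Y$ is locally finite. Hence the action on $X_\Gamma$ is proper and cocompact.

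\begin{lemma}
\label{lem:sc}
The complex $X_\Gamma$ is connected and simply connected.
\end{lemma}

\begin{proof}
In the flag completion of $R_n$, an edge $\{i,j\}$ with $j\ge i+2$ can be pushed across the triangle $\{i,i+1,j\}$ onto two shorter edges. So every loop can be pushed into the line formed by the edges $\{i,i+1\}$. Thus the flag completion of each band is a simply connected subcomplex of $X_\Gamma$.

For a real vertex $v$, let $\gamma_v$ be the constant path. For an interior vertex $v=[g,k]$ with $0<k\le n-2$, let $\gamma_v$ be the path $[g,0],[g,1],\dots,[g,k]$. It lies in every band containing $v$. These paths join all vertices to the Cayley graph, so $X_\Gamma$ is connected. If $vw$ is an edge in a band $B(L)$, then $\gamma_v\cdot vw\cdot\gamma_w^{-1}$ is a path in that band with ends on $L$. It is therefore homotopic, relative to its ends, to a segment of $L$. Hence every edge loop based at $1$ is homotopic to a loop in the Cayley graph.

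It remains to contract the loops given by the defining relations. The two sides of a relation spell two paths from $g$ to $g\Delta$. Each is homotopic, in its own band, to the path $[g,0],[g,1],\dots,[g,n-1]$.
\end{proof}

\begin{lemma}
\label{lem:triangles}
Every triangle of $Y$ is contained in some $Y_e$.
\end{lemma}

\begin{proof}
By \eqref{eq:real}, an edge of $Y$ with real ends has the form $\{x,xs\}$ with $s\in S$, or $\{x,xst\}$ with $\{s,t\}$ an edge labeled $2$. If its ends lie in one left coset of $\gen{a,b}$, where $e=\{a,b\}$, then Lemma~\ref{lem:words}(2) gives $s\in e$ or $\{s,t\}=e$, respectively. So the edge belongs to $Y_e$.

Suppose that a triangle has an interior vertex $[g,k]\in V_e$. All edges at interior vertices of $V_e$ belong to $Y_e$. So the three vertices lie in $V_e$, and only a side with two real ends is in question. These ends lie on alternating lines through $g$, hence in $g\gen{a,b}$, and the first paragraph applies.

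If all three vertices are real, then $h$ changes by $1$ or $2$ along each side. So the vertices are $g,gs,gst$, where $s,t\in S$ and $st=ab$ for some edge $e=\{a,b\}$ labeled $2$. By Lemma~\ref{lem:words}(2) we have $\{s,t\}=e$, and the triangle lies in $Y_e$.
\end{proof}

The hypothesis on $\Gamma$ enters only in the last paragraph of the next proof.

\begin{lemma}
\label{lem:large}
If $A_\Gamma$ has almost large type, then all vertex links of $Y$ are $6$-large.
\end{lemma}

\begin{proof}
If $v\in V_e$ is interior, then $\lk(v,Y)=\lk(v,Y_e)$ by Lemma~\ref{lem:triangles}. This graph is $6$-large by Proposition~\ref{prop:link} and Lemma~\ref{lem:model}. As $A$ is transitive on real vertices, it remains to treat $\Lambda=\lk(1,Y)$.

By Lemma~\ref{lem:triangles}, each edge of $\Lambda$ lies in some $\Lambda_e$. Call the vertices $s^{\pm1}$, $s\in S$, \emph{special}. By \eqref{eq:real}, $s^{\pm1}$ lies in $\Lambda_e$ only if $s\in e$. A non-special vertex of $\Lambda$ lies in just one $\Lambda_e$: either it is interior, or it equals $(ab)^{\pm1}$ and determines $e=\{a,b\}$ by Lemma~\ref{lem:words}(2). Therefore:
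\begin{itemize}
\item[$(*)$] a non-trivial edge path in $\Lambda$ with no special vertex other than its ends lies in a single $\Lambda_e$.
\end{itemize}

Let $C$ be a cycle in $\Lambda$ of length $4$ or $5$. It suffices to show that $C$ lies in a single $\Lambda_e$, since $\Lambda_e$ is $6$-large.

First, $C$ does not contain both $s$ and $s^{-1}$ for any $s\in S$. Otherwise they are joined by a path of length at most $2$. By $(*)$ and Lemma~\ref{lem:distance}(2), this path has a special middle vertex. By Lemma~\ref{lem:distance}(1), the exponent of that vertex is opposite to both $1$ and $-1$, which is absurd.

So the special vertices of $C$ are, in cyclic order, $s_1^{\epsilon_1},\dots,s_k^{\epsilon_k}$ with the $s_i$ distinct. If $k\le1$, we are done by $(*)$. Otherwise they cut $C$ into $k$ arcs. By $(*)$, the $i$-th arc lies in some $\Lambda_{e_i}$, and necessarily $e_i=\{s_i,s_{i+1}\}$, with indices modulo $k$. If $k=2$, then $e_1=e_2$ and we are done again.

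Suppose that $k\ge3$, so that $e_1,\dots,e_k$ form a $k$-cycle in $\Gamma$. Let $p$ be the number of arcs of length $1$. The length of $C$ is at least $2k-p$, so $p\ge 2k-5$. By Lemma~\ref{lem:distance}(1), if the $i$-th arc has length $1$, then $e_i$ has label $2$ and $\epsilon_{i+1}=-\epsilon_i$. For $k=3$ we get a label $2$ on a $3$-cycle, and for $k=4$ we get three labels $2$ on a $4$-cycle. Both are excluded by hypothesis. For $k=5$ the signs $\epsilon_i$ alternate around a cycle of odd length, which is impossible.
\end{proof}

Lemmas~\ref{lem:sc} and~\ref{lem:large} together prove the Main Theorem:

\begin{theorem}
\label{thm:main}
If $A_\Gamma$ has almost large type, then $X_\Gamma$ is a systolic complex, and the simplicial action of $A_\Gamma$ on it is proper and cocompact. \qed
\end{theorem}

\begin{thebibliography}{BCGO26}

\bibitem[Bes99]{Bes}
M.~Bestvina, \emph{Non-positively curved aspects of Artin groups of finite type}, Geom. Topol. \textbf{3} (1999), 269--302.

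\bibitem[BCGO26]{BCGO}
M.~Blufstein, V.~Chepoi, H.~Gui and D.~Osajda, \emph{Fit systolic groups, exactly}, arXiv:2602.16472.

\bibitem[BM00]{BM}
T.~Brady and J.~McCammond, \emph{Three-generator Artin groups of large type are biautomatic}, J. Pure Appl. Algebra \textbf{151} (2000), 1--9.

\bibitem[CP14]{CP}
R.~Charney and L.~Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. \textbf{46} (2014), 1248--1255.

\bibitem[Che00]{Che}
V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[Del72]{Del}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[Hae22]{Hae}
T.~Haettel, \emph{XXL type Artin groups are CAT(0) and acylindrically hyperbolic}, Ann. Inst. Fourier \textbf{72} (2022), 2541--2555.

\bibitem[Hag03]{Hag}
F.~Haglund, \emph{Complexes simpliciaux hyperboliques de grande dimension}, preprint, Orsay, 2003.

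\bibitem[HR18]{HR}
D.~F.~Holt and S.~Rees, \emph{Biautomatic structures in systolic Artin groups}, arXiv:1807.02532.

\bibitem[HO20]{HO}
J.~Huang and D.~Osajda, \emph{Large-type Artin groups are systolic}, Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 95--123; arXiv:1706.05473.

\bibitem[Hum90]{Hum}
J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[J\'S06]{JS}
T.~Januszkiewicz and J.~\'Swi\c{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem[vdL83]{vdL}
H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem[Soe21]{Soe}
M.~Soergel, \emph{Systolic complexes and group presentations}, arXiv:2105.01345.

\end{thebibliography}
\end{document}
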